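\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{Local temporal correlations of interacting Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the temporal correlation functions $g^{(n)}$ recorded when atoms
are removed one at a time from a three-dimensional interacting Bose gas. A
single formula gives every order $n$, at any fugacity in the normal phase, to
first order in the scattering length. The same formula gives $g^{(2)}(\tau)$ of
a nondegenerate gas at arbitrary scattering length, as an elementary function
at unitarity. Weak repulsion reduces the bunching in proportion to $n(n-1)/2$
and biases thermometry based on the correlation time. At short delays and any
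temperature, the operator product expansion relates $g^{(2)}$ to the two-body
contact and predicts Efimov oscillations in $g^{(3)}$, with a universal
visibility of $39.5\%$.
\end{abstract}

\maketitle

Since the work of Hanbury Brown and Twiss \cite{hbt} and its quantum
formulation by Glauber \cite{glauber}, delayed coincidences have been a basic
test of the statistics of a field. For ideal thermal bosons the probability of
$n$ simultaneous counts is enhanced by $n!$. Atomic bunching has been seen in
beams and expanding clouds \cite{shimizu,aspect}, followed up to sixth order
\cite{dall}, and imaged {\it in situ} \cite{yao}. Guarrera {\it et al.}\
\cite{guarrera} brought it to the time domain inside a trap, by ionizing single
atoms with an electron beam. They proposed the correlation time
$\tau_c=\hbar/(k_BT)$ as a local thermometer. They also attributed a reduced
bunching amplitude to interactions, and suggested that this effect might not
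scale with $n$.

Their model treats the time dependence for an ideal Boltzmann gas. Interactions
enter only through the equal-time pair formula of Naraschewski and Glauber
\cite{naraschewski}. Later theory covered the degenerate ideal gas in a
harmonic trap \cite{kohnen}, collisional broadening of the one-body correlator
\cite{bezett}, and numerical simulations in one dimension \cite{guarrera1d}.
Interacting pair correlations at equal times \cite{holzmann,deuar} and the
virial expansion of the density response \cite{hu} have also been studied.
Neither gives the counting signal, in which each detection removes an atom and
the gas then evolves without it. To our knowledge, the effect of interactions
on the time dependence of this signal has not been calculated in three
dimensions.

In this Letter, we derive it for weak interactions at every order $n$ and
arbitrary degeneracy above the transition, and for $n=2$ at arbitrary
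interaction strength in the nondegenerate gas. The method extends to unequal
detection times the binary collision expansion of Lee and Yang \cite{leeyang}
and its resummation over exchange cycles \cite{laloe,leyronas}. We then obtain
two short-delay laws that are not restricted to the normal phase.

We set $\hbar=m=1$, so that $\tau_c=\beta=1/(k_BT)$ and the thermal wavelength
is $\lambda=\sqrt{2\pi\beta}$. The atoms have the one-body Hamiltonian
$h=-\nabla^2/2+V(\mathbf r)$ and a pair interaction $v$ with scattering length
$a$. The state is proportional to $z^Ne^{-\beta H}$, and the density is
$\varrho(\mathbf r)$. A weak destructive probe measures
\begin{equation}
G^{(n)}=\langle\widehat\Psi^\dagger(1)\cdots\widehat\Psi^\dagger(n)
\widehat\Psi(n)\cdots\widehat\Psi(1)\rangle ,
\label{eq:def}
\end{equation}
where $i$ stands for $(\mathbf r_i,t_i)$ and $0\le t_1<\dots<t_n$. The
normalized function is $g^{(n)}=G^{(n)}/\prod_i\varrho(\mathbf r_i)$. Let
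$\Gamma_{ik}=\langle\widehat\Psi^\dagger(k)\widehat\Psi(i)\rangle$, and let
$C_{ij,kl}$ be the connected part of
$\langle\widehat\Psi^\dagger(k)\widehat\Psi^\dagger(l)
\widehat\Psi(j)\widehat\Psi(i)\rangle$. The cumulant expansion reads
\begin{equation}
G^{(n)}=\per\Gamma+\sum_{i<j}\sum_{k<l}C_{ij,kl}\per\Gamma^{ij,kl}+\dots
\label{eq:cumulant}
\end{equation}
Here $\per$ is the permanent, and $\Gamma^{ij,kl}$ is $\Gamma$ without rows
$i,j$ and columns $k,l$. The omitted terms are absent for $n=2$. For $n>2$ they
contain two factors $C$ or a higher cumulant, and so need at least two
interaction vertices.

Define the propagator $K_w=e^{-wh}$ for complex $w$ with $\mathrm{Re}\,w\ge0$,
and the two-body Ursell operator
$U_W=(e^{-WH_2}-K_W\otimes K_W)\mathcal S$. Here $H_2$ is the two-atom
Hamiltonian and $\mathcal S$ projects on symmetric states. Our central formula
is
\begin{equation}
\begin{split}
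C_{ij,kl}&\simeq2\sum_{L\ge1}\sum_{p,\mu}\sum_{p',\nu}z^{2L+\mu+\nu}\Lambda,\\
\Lambda&=\langle\mathbf r_p,\mathbf r_q|(1\otimes K_A)\,U_W\,(1\otimes K_B)
|\mathbf r_{p'},\mathbf r_{q'}\rangle ,
\end{split}
\label{eq:main}
\end{equation}
with the complex times
\begin{equation}
\begin{split}
W&=L\beta+i(t_p-t_{p'}),\\
A&=\mu\beta+i(t_q-t_p),\\
B&=\nu\beta-i(t_{q'}-t_{p'}).
\end{split}
\label{eq:times}
\end{equation}
The pair $(p,q)$ is either $(i,j)$ with integer $\mu\ge0$, or $(j,i)$ with
$\mu\ge1$. Likewise $(p',q')$ is $(k,l)$ with $\nu\ge0$, or $(l,k)$ with
$\nu\ge1$. In any trap, Eq.~(\ref{eq:main}) is exact (i) at order $z^2$, for
any interaction, and (ii) at first order in the interaction, for any $z$ at
which the ideal Bose occupations are finite.

For (i), only the two-atom sector of the trace contributes. It gives
\[
z^2\langle0|\widehat\Psi(j)\widehat\Psi(i)\,e^{-\beta H}\,
\widehat\Psi^\dagger(k)\widehat\Psi^\dagger(l)|0\rangle .
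\]
Between the two creation operators, and between the two annihilation operators,
only one atom is present, so it evolves with $K_{-i(t_l-t_k)}$ and
$K_{i(t_j-t_i)}$ respectively. In the middle, the pair evolves for the complex
time $\beta+i(t_i-t_k)$. The free part of that evolution is the disconnected
term at order $z^2$. What remains is the term $L=1$, $\mu=\nu=0$ of
Eq.~(\ref{eq:main}).

For (ii), write the trace as an evolution $e^{-H\,du}$ along the contour
$u:0\to it_n\to0\to\beta$. The annihilators of Eq.~(\ref{eq:def}) lie on the
first branch and the creators on the second. The free contraction of an
annihilator at $u$ with a creator at $u'$ is
$\sum_\ell z^\ell K_{\ell\beta+u-u'}$. The sum starts at $\ell=0$ if the
annihilator comes later on the contour, and at $\ell=1$ otherwise. At first
order, $C$ consists of one vertex $-2v\mathcal S\,du$ joined to the four
external fields by lines with winding numbers $\ell_i,\ell_j,\ell_k,\ell_l$.

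Let $p$ be the annihilator with the smaller winding number, or the one with the
earlier time if the two are equal. Define $p'$ in the same way for the
creators. Set $\mu=\ell_q-\ell_p$, $\nu=\ell_{q'}-\ell_{p'}$ and
$L=\ell_p+\ell_{p'}$. The total power of $z$ is then $2L+\mu+\nu$. In terms of
$w=\ell_{p'}\beta+u-it_{p'}$, the lines $p,q,p',q'$ carry the complex times
\begin{equation}
W-w,\quad W-w+A,\quad w,\quad w+B .
\label{eq:legs}
\end{equation}
At fixed $L,\mu,\nu$, the integrand is therefore the same function of $w$ for
each $\ell_{p'}=0,\dots,L$. Only the range of $w$ changes.

If $\ell_{p'}=0$, the vertex must follow the creator $p'$, and $w$ runs from
$0$ to $\beta-it_{p'}$. If $0<\ell_{p'}<L$, the whole contour is allowed, and
$w$ runs from $\ell_{p'}\beta-it_{p'}$ to $(\ell_{p'}+1)\beta-it_{p'}$. If
$\ell_{p'}=L$, the vertex must precede the annihilator $p$, and $w$ runs from
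$L\beta-it_{p'}$ to $W$. By the choice of $p$ and $p'$, the lines $q$ and $q'$
add no restriction. For $L=0$ no position is allowed.

These pieces join into one path from $0$ to $W$ in the strip
$0\le\mathrm{Re}\,w\le L\beta$. For bounded $v$ and smeared detection points,
the integrand is analytic inside the strip and continuous on its boundary, so
the path can be straightened. The operator between $1\otimes K_A$ and
$1\otimes K_B$ becomes
\[
-2\int_0^W\!dw\,(K_{W-w}\otimes K_{W-w})\,v\mathcal S\,(K_w\otimes K_w),
\]
which is the first-order term of $2U_W$. This proves (ii).

From now on the interaction has zero range, and at first order
$v=4\pi a\,\delta(\mathbf r)$. The remaining first-order diagrams add the
Hartree--Fock potential to $\Gamma$, so that $\Gamma_{ik}$ is the kernel of
$\sum_{\ell\ge1}z^\ell e^{-[\ell\beta+i(t_i-t_k)](h+8\pi a\varrho)}$. In a
uniform gas this produces phases that cancel in $\per\Gamma$, and a shift of
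$z$ that is absorbed by setting $\varrho\lambda^3=\mathrm{Li}_{3/2}(z)$. Unless
stated otherwise we take the gas to be locally uniform, as in
Ref.~\cite{guarrera}, so that $K_w(r)=(2\pi w)^{-3/2}e^{-r^2/2w}$.

We first evaluate $\Lambda$ with all detections at one point, for real positive
$W,A,B$. The interaction imposes the condition $u'(0)=-u(0)/a$ on the radial
$s$-wave function $u$. It changes the propagator between relative distances $y$
and $y'$ by the known image term \cite{gaveau}
\begin{equation}
\begin{split}
&\frac{e^{-S^2}\phi(S)}{4\pi yy'\sqrt{\pi W}},\qquad
S=\frac{y+y'}{2\sqrt W},\qquad b=\frac{\sqrt W}{a},\\
&\phi(S)=1+\sqrt\pi\,b\,e^{(S-b)^2}\erfc(S-b).
\end{split}
\label{eq:phi}
\end{equation}
For $a>0$ this includes the dimer. A gas without dimers is described by
replacing $\erfc$ with $\erfc-2$.

To obtain $\Lambda$ we multiply this term by $K_A(y)K_B(y')$ and by the
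center-of-mass propagator $(\pi W)^{-3/2}e^{-(\mathbf y-\mathbf y')^2/4W}$, and
integrate over $\mathbf y$ and $\mathbf y'$. The angular average of the last
exponential is $(W/yy')\,e^{-(y-y')^2/4W}(1-e^{-yy'/W})$. Hence
\[
\begin{split}
\Lambda={}&\frac{4}{\pi W(2\pi)^3(AB)^{3/2}}\int_0^\infty\!\!\int_0^\infty
\!dy\,dy'\,\phi(S)\\
&\times e^{-y^2/2A-y'^2/2B-(y^2+y'^2)/2W}\,(1-e^{-yy'/W}).
\end{split}
\]
We introduce
\begin{equation}
\xi=\frac{\sqrt A}{\sqrt{W+A}},\quad\xi'=\frac{\sqrt B}{\sqrt{W+B}},\quad
\eta=\xi\xi',
\end{equation}
and substitute $y=\sqrt W\xi s$, $y'=\sqrt W\xi's'$. The result is
$\Lambda=K_{W+A}(0)K_{W+B}(0)F$, with
\begin{equation}
\begin{split}
F=\frac{4}{\pi\eta^2}\int_0^\infty\!\!\int_0^\infty\!&ds\,ds'\,
e^{-(s^2+s'^2)/2}\\
&\times(1-e^{-\eta ss'})\,\phi\Big(\frac{\xi s+\xi's'}{2}\Big).
\end{split}
\label{eq:F}
\end{equation}
Both sides are analytic in $A$ and $B$. The integral converges along $B=A^*$,
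where $0<\eta<1$, so we can continue to $W=\beta$, $A=B^*=i\tau$. With
$\theta=\tau/\tau_c$, statement (i) gives, for every $a$ at leading order in
$z$,
\begin{equation}
g^{(2)}(0,\tau)=1+\frac{1+2F}{(1+\theta^2)^{3/2}},\qquad
\xi=\xi'^*=\sqrt{\frac{i\theta}{1+i\theta}} .
\label{eq:alla}
\end{equation}
The model of Ref.~\cite{guarrera} corresponds to $F=0$.

At unitarity $\phi=1$. The quadrant integral of $e^{-(s^2+s'^2)/2-\eta ss'}$
equals $\arccos\eta/\sqrt{1-\eta^2}$, and $\eta=\theta/\sqrt{1+\theta^2}$.
Therefore
\begin{equation}
\begin{split}
g^{(2)}(0,\tau)={}&1+\frac{1}{(1+\theta^2)^{3/2}}\\
&+\frac{4}{\theta^2}\left[\frac{1}{\sqrt{1+\theta^2}}
-\frac2\pi\arccot\theta\right].
\end{split}
\label{eq:unitary}
\end{equation}
The signal grows as $8/(\pi\theta)$ at short delays, instead of saturating at
$2$. Its $\theta^{-3}$ tail is $5-8/\pi\approx2.45$ times that of the ideal
gas.

Equation (\ref{eq:unitary}) also holds at the center of an isotropic harmonic
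trap of any frequency $\omega$, with no local density approximation. Write
$\tilde w=\sinh(\omega w)/\omega$. The oscillator propagators are Gaussian, and
the image method still applies at unitarity because the potential is even. The
angular integral now produces $1-e^{-yy'/\tilde W}$. The coefficient of
$-y^2/2$ becomes
\[
\omega\coth\omega A+\omega\coth\omega W=\widetilde{W+A}/(\tilde A\tilde W),
\]
and similarly for $y'$. The calculation is thus unchanged, with
$\xi^2=\tilde A/\widetilde{W+A}$. Since
$|\sinh\omega(\beta+i\tau)|^2=\sinh^2\omega\beta+\sin^2\omega\tau$, we recover
Eq.~(\ref{eq:unitary}) with
\begin{equation}
\theta=|\sin\omega\tau|/\sinh\omega\tau_c .
\end{equation}
At this order in $z$, the resonant bunching peak revives fully every half
period.

For weak interactions without dimers, $\phi=-aS/\sqrt W+O(a^2)$, which is the
Born term. Let $J(\eta)$ be the quadrant integral of
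$s\,e^{-(s^2+s'^2)/2-\eta ss'}$. By symmetry, $(1+\eta)J$ is the integral of
$(s+\eta s')$ times the same exponential. This is a total derivative in $s$, so
$J=\sqrt{\pi/2}/(1+\eta)$. Equation (\ref{eq:F}) then becomes
\begin{equation}
F=-a\sqrt{\frac{2}{\pi W}}\left[\frac1\xi+\frac1{\xi'}
-\frac{\xi+\xi'}{1+\xi\xi'}\right].
\label{eq:weak}
\end{equation}
With principal square roots, $\xi$ and $\xi'$ have positive real parts for all
the times (\ref{eq:times}). Thus $1+\xi\xi'\neq0$, and Eq.~(\ref{eq:weak})
continues analytically to every term of Eq.~(\ref{eq:main}). Equations
(\ref{eq:cumulant}), (\ref{eq:main}) and (\ref{eq:weak}) give the interaction
correction to every local $g^{(n)}$, at arbitrary distinct times, as a series
of algebraic terms that converges for $z<1$.

A real probe has a finite volume, so we also need $g^{(2)}$ at a separation
$r$. Two of the times (\ref{eq:legs}), say $w_1$ and $w_1'$, belong to lines
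ending at the first detection point. The other two, $w_2$ and $w_2'$, belong to
the second. The sums $W_\alpha=w_\alpha+w_\alpha'$ do not depend on $w$. Using
$K_w(y)K_{w'}(y)=K_{w+w'}(0)K_{ww'/(w+w')}(y)$, the integral over the vertex
position becomes a convolution:
\begin{equation}
\begin{split}
\Lambda&=-4\pi a\,K_{W_1}(0)K_{W_2}(0)\int_0^W\!dw\,K_D(r),\\
D&=w_1w_1'/W_1+w_2w_2'/W_2 .
\end{split}
\label{eq:space}
\end{equation}

This form provides a check of the winding sum. At $\tau=0$, consider the terms
with $W_1=\ell\beta$ and $W_2=\ell'\beta$. For $\ell\le\ell'$ their values of
$L$ add up to $\ell(\ell'-\ell+1)+\ell(\ell-1)=\ell\ell'$. For $\ell>\ell'$
they add up to $\ell'(\ell-\ell'-1)+\ell'(\ell'+1)=\ell\ell'$. Hence
$\int d^3r\,C=-8\pi a\beta\,[\mathrm{Li}_{1/2}(z)/\lambda^3]^2$, exactly as the
Hartree--Fock compressibility requires.

At order $z^2$ we have $W_1=W_2=\beta$ and $D=\beta(1+\theta^2-x^2)/2$, where
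$x=2w/\beta-1-i\theta$. The substitution $\zeta=x/\sqrt{1+\theta^2-x^2}$ makes
the integral Gaussian, and we find
\begin{equation}
\begin{split}
g^{(2)}(r,\tau)={}&1+|g^{(1)}(r,\tau)|^2\bigg[1-\frac{4a}{r}(1+\theta^2)\\
&\times\mathrm{Re}\,\erf\frac{r}{\sqrt{2i\tau(1+i\theta)}}\bigg],
\end{split}
\label{eq:erf}
\end{equation}
where $|g^{(1)}|^2=(1+\theta^2)^{-3/2}e^{-r^2/[\beta(1+\theta^2)]}$. As
$\tau\to0$ the bracket tends to $1-4a/r$, the static factor of
Ref.~\cite{naraschewski} used in Ref.~\cite{guarrera}. As $r\to0$ the result
agrees with Eqs.~(\ref{eq:alla}) and (\ref{eq:weak}), which were obtained by a
different route.

Now let the probe be a Gaussian beam, with variance $\sigma^2$ along each
transverse axis, crossing a cloud much thicker than $\lambda$. The measured
excess is proportional to $I(\tau)$, the integral of $g^{(2)}-1$ along the beam
averaged over the transverse positions of both detections. This operation
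replaces $K_D(r)$ by $1/[2\pi(D+2\sigma^2)]$, so every term of
Eq.~(\ref{eq:space}) becomes elementary. At order $z^2$, with
$R^2=1+\theta^2+8\pi\sigma^2/\lambda^2$,
\begin{equation}
I(\tau)=\frac{\lambda}{\sqrt2R^2}
-\frac{2a}{R}\ln\frac{(R+1)^2+\theta^2}{(R-1)^2+\theta^2}.
\label{eq:beam}
\end{equation}

The correction changes the shape of the peak as well as its height. Take
$^{87}$Rb with $a=5.3$ nm, and the values $T=100$ nK and $120$ nm FWHM of
Ref.~\cite{guarrera}. Then $a/\lambda\approx0.009$ and
$8\pi\sigma^2/\lambda^2\approx0.19$. Equation (\ref{eq:beam}) lowers the signal
by $17\%$ at $\tau=0$, by $6\%$ at the ideal half-maximum, and by $5\%$ in the
tail. The ideal curve has logarithmic slope $-1$ at its half-maximum, so the
half-width grows by $11\%$ to first order. A temperature read from this width
with the ideal model would be too low by roughly a tenth. These figures refer
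to the nondegenerate limit. Degenerate samples require the full sum
(\ref{eq:main}).

We can now decide how the interaction effect depends on $n$. Consider local
detections with all delays $t_{ji}=t_j-t_i$ much shorter than $\tau_c$. In
Eq.~(\ref{eq:weak}), $1/\xi$ is singular only for $\mu=0$, where it behaves as
$\sqrt{W/(it_{ji})}$. The weights of these terms add up to
$\sum_{\ell,\ell'\ge1}z^{\ell+\ell'}K_{\ell\beta}(0)K_{\ell'\beta}(0)
=\varrho^2$. The same holds for $1/\xi'$ at $\nu=0$, and everything else has a
finite limit. Up to terms that vanish with the delays,
\[
\frac{C_{ij,kl}}{\varrho^2}=-2a\left[\sqrt{\frac{2}{i\pi t_{ji}}}
+\sqrt{\frac{2i}{\pi t_{lk}}}\right]-2\epsilon_0 ,
\]
where the constant $\epsilon_0$ is $a/\lambda$ times a function of $z$. Each
minor in Eq.~(\ref{eq:cumulant}) tends to $(n-2)!\,\varrho^{n-2}$. Summing over
both pairs gives, to first order in $a$ and for any $z<1$,
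\begin{equation}
g^{(n)}=n!\bigg[1-\sum_{i<j}\bigg(\frac{2a}{\sqrt{\pi t_{ji}}}
+\epsilon_0\bigg)\bigg].
\label{eq:order}
\end{equation}
Averaging over a time bin $\Delta$ with $a^2\ll\Delta\ll\tau_c$ yields
\begin{equation}
g^{(n)}=n!\Big[1-\frac{n(n-1)}{2}\,\epsilon\Big],\qquad
\epsilon=\frac{16a}{3\sqrt{\pi\Delta}}+\epsilon_0 .
\end{equation}

The relative suppression is thus three times larger for $g^{(3)}$ than for
$g^{(2)}$, and six times larger for $g^{(4)}$. The suggestion of order
independence in Ref.~\cite{guarrera} rested on the ratio
$(g^{(3)}-1)/(g^{(2)}-1)$, which is an insensitive test for an extended probe.
When the probe contains many correlation volumes, the connected three-atom part
of $g^{(3)}-1$ is small compared with its three pair terms. The ratio then
tends to $3$ whatever the interaction.

Finally, we consider short delays at arbitrary temperature and interaction
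strength. Here we assume the short-time operator product expansion
\cite{bkp1,bkp2}, the standard basis of universal relations, which is not a
rigorous theorem. Its coefficients do not depend on the state and are fixed by
few-body matching.

The operator in $G^{(2)}$ vanishes on states with fewer than two atoms. Its
expansion therefore starts with the contact density $\mathcal C_2$ \cite{tan},
normalized by $G^{(2)}(r,0)\to\mathcal C_2/(4\pi r)^2$. We match in the
zero-energy pair state $1/y-1/a$. The first detection leaves the partner atom
in this wave function. Free evolution gives it the amplitude
$\sqrt{2/(i\pi\tau)}-1/a$ at the probe. Hence
\begin{equation}
G^{(2)}(0,\tau)\simeq\frac{\mathcal C_2}{16\pi^2}
\left[\frac{2}{\pi\tau}-\frac{2}{a\sqrt{\pi\tau}}+\frac1{a^2}\right]
\label{eq:contact}
\end{equation}
for $\tau$ shorter than all many-body time scales. This reproduces the singular
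term of Eq.~(\ref{eq:order}). It also matches the limit $8/(\pi\theta)$ of
Eq.~(\ref{eq:unitary}), given the known high-temperature contact
$\mathcal C_2=32\pi\lambda^2\varrho^2$ \cite{barth}. For $a>0$ the signal dips
to one half of its plateau value at $\tau=4ma^2/(\pi\hbar)$, provided that this
delay lies in the range of validity.

The expansion of $G^{(3)}$ starts with the three-body contact $\mathcal C_3$
\cite{bkp2,werner}. Let $t_2-t_1=\tau$ and $t_3-t_2=\gamma\tau$, with $\gamma$
fixed and $\tau\ll a^2$. We match in Efimov's zero-energy state \cite{efimov},
$\mathrm{Im}(\kappa^{is_0}\psi_+)$, where
$\psi_\pm=\mathcal R^{-2\pm is_0}\Phi$. Here $\mathcal R$ is the hyperradius,
$\Phi$ is a real function of the hyperangles, $\kappa$ is the three-body
parameter and $s_0=1.00624$. With all fields at the origin, the detection
amplitudes are
\[
M_\pm(w)=\langle0|\widehat\Psi\,e^{-\gamma wH}\,\widehat\Psi\,e^{-wH}\,
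\widehat\Psi|\psi_\pm\rangle
\]
at $w=i\tau$.

At most two atoms remain after the first detection. At unitarity their
Hamiltonian is nonnegative and scale invariant, with a real propagator for real
$w$. It follows that $M_\pm(w)=w^{-1\pm is_0/2}M_\pm(1)$ and
$M_-(1)=M_+(1)^*$. Continuing to $w=i\tau$ multiplies the moduli of the two
amplitudes by $e^{\mp\pi s_0/4}$. The squared modulus of
$\kappa^{is_0}M_+-\kappa^{-is_0}M_-$ then gives
\begin{equation}
G^{(3)}\simeq\frac{\mathcal C_3f(\gamma)}{\tau^2}
\left[1-\frac{\cos[s_0\ln(\kappa^2\tau)+\chi(\gamma)]}{\cosh(\pi s_0/2)}\right],
\label{eq:efimov}
\end{equation}
where $f\propto|M_+(1)|^2$ and $\chi=2\arg M_+(1)$ are universal functions.

We have not evaluated $f$ in general, but it has at most isolated zeros. Indeed
$M_+(1)$ is analytic in $\gamma$. For large $\gamma$ it is dominated by a close
pair and a third atom at a distance $y$, where $\psi_+\propto y^{-1+is_0}$. It
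then becomes proportional to $\int d^3y\,K_\gamma(y)\,y^{-1+is_0}$, which
contains the nonzero Euler factor $\Gamma(1+is_0/2)$. Apart from such zeros,
$\tau^2G^{(3)}$ oscillates in $\ln\tau$ with visibility
$1/\cosh(\pi s_0/2)\approx0.395$, for every ratio of the delays. The pattern
repeats when $\tau$ is multiplied by $e^{2\pi/s_0}\approx515$. Log-periodic
behavior is known in momentum distributions \cite{bkp2,barth} and after
interaction quenches \cite{colussi}. Here it appears in the counting statistics
of a stationary gas. Observing it, or Eq.~(\ref{eq:contact}), requires a probe
narrower than $\sqrt{\hbar\tau/m}$, with this length well above the range of
the forces.

In summary, we have derived the temporal counting correlations of an
interacting Bose gas to first order in $a$ for all orders and all normal-phase
fugacities, and to all orders in $a$ for the nondegenerate pair correlation.
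The results are exact coefficients of these two expansions, whose convergence
we have not studied. The first is useful when
$|a|\,\mathrm{Li}_{1/2}(z)\ll\lambda$ and the delays exceed $ma^2/\hbar$. The
second requires $\varrho\lambda^3\ll1$ and a small dimer fraction. Both need
delays shorter than the collision time. The critical region and the condensed
phase are covered only by the short-delay laws (\ref{eq:contact}) and
(\ref{eq:efimov}). Within these limits, the formulas supply the interaction
correction needed for correlation thermometry, and they relate the arrival
times of single atoms to the local two- and three-body contacts.

\end{document}
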